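\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\DeclareMathOperator{\fr}{fr}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\nne}{ne}
\DeclareMathOperator{\dg}{dg}
\DeclareMathOperator{\crs}{cr}
\DeclareMathOperator{\cln}{cl}
\DeclareMathOperator{\LRmax}{LRmax}
\DeclareMathOperator{\RLmax}{RLmax}
\DeclareMathOperator{\LRmin}{LRmin}
\DeclareMathOperator{\RLmin}{RLmin}
\newcommand{\Av}{\mathrm{Av}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{$\mathbf{N}$}
\newcommand{\cS}{\mathsf{S}}
\newcommand{\cI}{\mathsf{I}}
\newcommand{\cD}{\mathsf{D}}
\newcommand{\tN}{\widetilde N}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
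\theoremstyle{remark}
\newtheorem{problem}{Problem}

\title{Two Symmetries of Fishburn Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jelínek proved that the weight of the last column and the number of weak
north-east extreme cells have symmetric joint distribution on Fishburn matrices.
He asked for a bijective proof that generalizes Deutsch's involution on Dyck
paths.

We show that the symmetry persists when one fixes the number of \emph{crossed
elements}, a statistic that vanishes exactly on \N-free interval orders. We prove
this by an explicit involution, which restricts to Deutsch's involution and also
extends the symmetry of the Narayana numbers.

We then prove in full Jelínek's conjecture on Fishburn matrices and permutations
avoiding a bivincular pattern. Chen, Yan and Zhou established four of its five
assertions. We show that the bijection can moreover be chosen to turn inversion
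of permutations into transposition of matrices.
\end{abstract}

\section{Introduction}

The Fishburn numbers count interval orders, Fishburn matrices, ascent sequences
and several classes of pattern-avoiding permutations~\cite{BMCDK,Parviainen}.
Many of these families have natural subfamilies counted by the Catalan numbers,
and one may ask which symmetries of Catalan objects extend to Fishburn objects.

Jelínek~\cite{Jel} studied this question by means of Fishburn triples. He proved
that the weight of the last column and the number of wNE-cells have symmetric
joint distribution on Fishburn matrices of a given weight
\cite[Theorem 3.7]{Jel}. The model for this theorem is the symmetry between the
final descent and the number of returns of a Dyck path, which is explained by an
involution of Deutsch~\cite{Deutsch}. The Catalan statement is not a special case
of the theorem, however, and the proof in~\cite{Jel} uses generating functions.
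Jelínek asked for a bijective proof, preferably one generalizing Deutsch's
involution \cite[Problem 2 and the paragraph preceding it]{Jel}. He also
conjectured a bijection from a class of pattern-avoiding permutations to Fishburn
matrices that transports four statistics and turns inversion into transposition
\cite[Conjecture 4.1]{Jel}.

There has been progress on both questions. Chen, Yan and Zhou~\cite{CYZ} found a
bijection transporting the four statistics, and pointed out that it does not
respect inversion. Their work also translates Jelínek's theorem into the symmetry
of zeros and right-to-left minima of ascent sequences. Building on Fu, Jin, Lin,
Yan and Zhou~\cite{FJLYZ}, Jin and Schlosser~\cite{JS} proved the latter symmetry
bijectively, and refined it by an exchange of ascents with repeated entries.

In this paper, we refine Jelínek's theorem by a third statistic of the Fishburn
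triple, the number of crossed elements. Setting this statistic to zero gives the
Catalan symmetry, and summing over its values gives Jelínek's theorem. Our proof
is an involution that extends Deutsch's and controls several further statistics.
We also prove the whole of Jelínek's conjecture. To our knowledge, both results
are new.

We first fix the terminology for matrices (Subsection~\ref{ssec-mat}) and
permutations (Subsection~\ref{ssec-perm}). In Section~\ref{sec-types}, we assign
a type to each element of a Fishburn matrix and describe the Catalan case. In
Section~\ref{sec-main}, we state and prove the main results.

\subsection{Fishburn matrices}\label{ssec-mat}

A \emph{Fishburn matrix} is an upper-triangular square matrix of nonnegative
integers with no zero row and no zero column. Its \emph{weight} is the sum of its
entries, and $\M_n$ is the set of Fishburn matrices of weight $n\ge1$. We regard a
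cell of value $m$ as holding $m$ \emph{elements}. The elements form an interval
order $R$, in which an element of cell $(i,j)$ is smaller than an element of cell
$(i',j')$ when $j<i'$.

A nonzero cell $(i,j)$ is a \emph{wNE-cell} if there is no other nonzero cell
$(i',j')$ with $i'\le i$ and $j'\ge j$. An element of cell $(i,j)$ is
\emph{crossed} if there is a nonzero cell $(i',j')$ with $i'<i\le j'<j$. A row is
\emph{clean} if it has no crossed element. We use the following statistics:
\begin{itemize}
\item $\fr(M)$ and $\lc(M)$ are the weights of the first row and the last column,
\item $\nne(M)$ is the number of wNE-cells,
\item $\dg(M)$ is the number of nonzero cells on the main diagonal,
\item $\crs(M)$ is the number of crossed elements, and $\cln(M)$ is the number of
clean rows.
\end{itemize}
In terms of the F1-triple $(T_1,S_1,R)$ of~\cite{Jel}, we have
\[
\lc(M)=\max(R),\qquad \nne(M)=\max(S_1),\qquad n-\crs(M)=\min(T_1),
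\]
where $\max$ and $\min$ count the maximal and the minimal elements of a relation.
The order $R$ is \N-free if and only if $\crs(M)=0$ \cite[Lemma 1.2]{Jel}.

The \emph{antidiagonal} of a $k$-by-$k$ matrix consists of the cells $(i,k+1-i)$,
and its \emph{corner} is the cell $(1,k)$. We write $M^*$ for the transpose of $M$
along the antidiagonal, and call $M$ \emph{self-dual} if $M^*=M$. Transposition
exchanges $\fr$ with $\lc$ and preserves $\nne$ and $\dg$.

\subsection{Pattern-avoiding permutations}\label{ssec-perm}

We identify a permutation $\pi$ with the set of points $(i,\pi(i))$ in the plane.
A point $(i,v)$ of $\pi$ is \emph{bad} if $\pi(i+1)>v+1$ and
$\pi^{-1}(v+1)>i+1$. Let $\Av_n$ be the set of permutations of size $n$ without
bad points. This is the class considered in \cite[Section 4]{Jel}, and it is
closed under inversion.

We write $\LRmax(\pi)$ for the number of left-to-right maxima (LR-maxima) of
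$\pi$, and define $\LRmin$, $\RLmax$ and $\RLmin$ in the same way. Inversion
exchanges $\LRmax$ with $\RLmin$ and preserves the other two statistics. We shall
use the main theorem of Chen, Yan and Zhou.

\begin{fact}[\cite{CYZ}]\label{fac-cyz}
For every $n$, the quadruple $(\LRmax,\RLmin,\RLmax,\LRmin)$ has the same
distribution on $\Av_n$ as $(\fr,\lc,\nne,\dg)$ has on $\M_n$.
\end{fact}

\section{Types and labels}\label{sec-types}

Let $\E_n$ be the set of integer sequences $e=(e_1,\dotsc,e_n)$ with
$i\le e_i\le n$. An index $i<n$ is a \emph{defect} of $e$ if $e_i<e_{i+1}$ and $i$
is not a value of~$e$.

\begin{definition}
Let $e\in\E_n$. An index $i$ is a \emph{record} if $e_h<e_i$ for all $h<i$, and it
is \emph{final} if $e_i=n$. The \emph{root} is the first final index, which is
also the last record.

The index $i$ has \emph{type} $c$ if there is an $h<i$ with $i\le e_h<e_i$.
Otherwise its type is the pair of bits $\lambda\delta$, where $\lambda=1$ if and
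only if $i-1$ is not a value of $e$, and $\delta=1$ if and only if $e_i=i$.

The \emph{content} of $e$ is the multiset of the types of all indices. The
\emph{label} of $e$ is the word formed, from left to right, by the types of the
indices that are records or final, with the root underlined.
\end{definition}

The \emph{mirror image} of the type $\lambda\delta$ is $\delta\lambda$, and that
of $c$ is~$c$. To mirror a content, we mirror all its members. To mirror a label,
we mirror all its letters and reverse their order, keeping the same letter as the
root.

Given $M\in\M_n$, number its elements row by row, reading each row from right to
left. Let $v_j$ be the total weight of the first $j$ rows, and put $e_i=v_j$ if
the $i$-th element lies in column~$j$. This is essentially an encoding of Claesson
and Linusson~\cite{CL}.

\begin{lemma}\label{lem-enc}
The map $M\mapsto e$ is a bijection from $\M_n$ to the sequences in $\E_n$ without
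defects. The sequence $e$ has $\nne(M)$ records and $\lc(M)$ final indices. It has
$\crs(M)$ indices of type $c$, it has $\dg(M)$ indices of type $01$ or $11$, and
it has $n+1-\crs(M)-\cln(M)$ indices of type $10$ or $11$.
\end{lemma}
\begin{proof}
Let $e\in\E_n$ have distinct values $v_1<\dotsb<v_k=n$, and let $v_0=0$. Put the
index $i$ into cell $(r,j)$ when $v_{r-1}<i\le v_r$ and $e_i=v_j$. This gives a
Fishburn matrix, and $e$ has no defect exactly when each row is listed from right
to left. Hence the map is a bijection.

The records are the first listed elements of the wNE-cells, and the final indices
are the elements of the last column. If $h$ and $i$ lie in cells $(r',j')$ and
$(r,j)$, the conditions $h<i\le e_h<e_i$ amount to $r'<r\le j'<j$. So type $c$
means crossed. We have $e_i=i$ exactly for the last listed element of each nonzero
diagonal cell, and such an element is not crossed. Finally, $i-1$ is a value
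exactly when $i$ is listed first in a row other than the top one. Such an element
is uncrossed if and only if its row is clean. As the top row is clean, there are
$\cln(M)-1$ indices of type $00$ or~$01$.
\end{proof}

From now on, we identify $M$ with $e$, and speak of the label and content of~$M$.
For example, the matrices
\[
\begin{pmatrix}1&1&0\\0&0&2\\0&0&1\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}1&1&0&0\\0&0&1&0\\0&0&0&1\\0&0&0&1\end{pmatrix}
\]
are the sequences $(4,2,5,5,5)$ and $(3,2,4,5,5)$. Their labels
$10\;\underline c\;c\;01$ and $10\;c\;\underline c\;01$ are mirror images of each
other, and both have content $\{10,11,c,c,01\}$.

\subsection{The Catalan case}\label{ssec-cat}

Suppose that $e\in\E_n$ has no index of type~$c$. Then $e$ has no defect, because
the index following a defect has type~$c$. If $\rho$ is the root, then $e_h<\rho$
for all $h<\rho$. We therefore represent $e$ by the binary tree whose left subtree
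represents $(e_1,\dotsc,e_{\rho-1})$ and whose right subtree represents
$(e_{\rho+1}-\rho,\dotsc,e_n-\rho)$. This is a bijection from \N-free interval
orders to binary trees. The records form the leftmost branch of the tree, and the
final indices form the rightmost branch.

The two subtrees correspond to the paths $P_1$ and $P_2$ in the last-return
decomposition $P_1\,\mathsf u\,P_2\,\mathsf d$ of the Dyck path associated with
the order in~\cite{Jel}. The statistics $\nne$, $\lc$ and $\dg$ become the number
of returns, the length of the final descent and the number of peaks. Reflecting
the tree gives the map defined recursively by
\[
h(P_1\,\mathsf u\,P_2\,\mathsf d)=h(P_2)\,\mathsf u\,h(P_1)\,\mathsf d .
\]
This is \emph{Deutsch's involution}~\cite{Deutsch}, applied to paths read from the
end. See~\cite{CKSW} for a recent study of this form of it.

\section{The two symmetries}\label{sec-main}

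We can now state our results.

\begin{theorem}\label{thm-inv}
For every $n\ge1$, there is an explicit involution $\theta$ on $\M_n$ such that
the label and the content of $M'=\theta(M)$ are the mirror images of those
of~$M$. In particular,
\begin{itemize}
\item $\lc(M')=\nne(M)$ and $\nne(M')=\lc(M)$,
\item $\crs(M')=\crs(M)$, and
\item $\dg(M')=n+1-\crs(M)-\cln(M)$.
\end{itemize}
On the matrices with $\crs(M)=0$, the map $\theta$ is Deutsch's involution.
\end{theorem}

Thus $\max(S_1)$ and $\max(R)$ have symmetric joint distribution on the interval
orders of size $n$ with any prescribed value of $\min(T_1)$. This is a common
generalization of Proposition~2.13 and Theorem~3.7 of~\cite{Jel}. When
$\crs(M)=0$, the third item says that a Dyck path with $m$ peaks is sent to one
with $n+1-m$ peaks.

\begin{theorem}\label{thm-conj}
For every $n\ge1$, there is a bijection $\phi\colon\Av_n\to\M_n$ such that every
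$\pi\in\Av_n$ satisfies
\begin{itemize}
\item $(\LRmax,\RLmin,\RLmax,\LRmin)(\pi)=(\fr,\lc,\nne,\dg)(\phi(\pi))$, and
\item $\phi(\pi^{-1})=\phi(\pi)^*$.
\end{itemize}
Moreover, if $\pi$ is an involution, then its number of fixed points equals the
weight of the antidiagonal of $\phi(\pi)$.
\end{theorem}

Without its last sentence, this is Conjecture~4.1 of~\cite{Jel}.

\subsection{Proofs}

Both proofs use variants of the extension operation of~\cite{SelfDual,Jel}, in
which each entry of the last column is shifted, ignored or duplicated. We denote
these three options by $\cS$, $\cI$ and~$\cD$. Both proofs also use a sieve in
which forbidden configurations are marked. Such sieves were applied to Fishburn
objects by Levande~\cite{Levande}, Eriksen and Sjöstrand~\cite{ES} and
Hannah~\cite{Hannah}.

\subsubsection{Proof of Theorem~\ref{thm-inv}}

A \emph{marked sequence} is a sequence $e\in\E_n$ together with a subset of its
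defects, called \emph{marks}. Its label and content are those of~$e$. We first
construct an involution on marked sequences, and then eliminate the marks.

The construction takes place on labels. In this proof, a label is any word over
the five types with one underlined letter, whose first letter is $10$ or $11$ and
whose last letter is $01$ or $11$.

\begin{definition}\label{def-step}
A \emph{right step} from a label is specified by giving a \emph{code} $\cS$, $\cI$
or $\cD$ to the root and to each letter on its right. It acts as follows.
\begin{enumerate}
\item Unless the last letter has code $\cI$, change its second bit to~$0$.
\item If all the codes are $\cS$, append the letter $11$ and stop.
\item Otherwise, let $v$ be the leftmost letter with code $\cI$ or~$\cD$. Turn
into $c$ every letter with code $\cS$ to the right of $v$, and insert a new letter
$c$ immediately after every letter with code~$\cD$. Then \emph{discard} all
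letters with code $\cI$ or $\cD$ except the root, and append the letter~$01$. If
$v$ is the root, the letter that now follows it becomes the new root.
\end{enumerate}
A \emph{left step} is the mirror image of a right step. A \emph{history} is a
sequence of steps starting from the label $\underline{11}$. Its \emph{content}
consists of the letters of its last label together with all the discarded letters.
\end{definition}

\begin{lemma}\label{lem-hist}
Marked sequences are in bijection with the histories that use only right steps.
The bijection preserves the content, the label of the sequence is the last label
of the history, and the number of marks is the number of codes~$\cD$.
\end{lemma}
\begin{proof}
Given a marked sequence, cut $1,\dotsc,n$ into intervals after each unmarked
index, and let $w_1<\dotsb<w_m$ be the unmarked indices. Every value of $e$ is
some $w_t$, and $e$ increases strictly on each interval. Let $A_j$ be the set of
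those $t$ for which $w_t$ occurs as a value on the $j$-th interval. This is a
bijection onto the sequences $A=(A_1,\dotsc,A_m)$ of nonempty sets
$A_j\subseteq\{j,\dotsc,m\}$.

The indices of $e$ become the pairs $(j,t)$ with $t\in A_j$, in lexicographic
order. A pair $(j,t)$ has type $c$ if some earlier pair $(j',t')$ satisfies
$j\le t'<t$. Otherwise, it has $\lambda=1$ when $j-1$ belongs to none of the sets,
and $\delta=1$ when $A_j=\{j\}$.

Each sequence of $m+1$ sets arises exactly once from a sequence of $m$ sets as
follows. In each set containing $m$, we replace $m$ by $m+1$ (code $\cS$), keep it
(code $\cI$), or keep it and add $m+1$ (code $\cD$). We then append the set
$\{m+1\}$. The types change in this way:
\begin{itemize}
\item Pairs $(j,t)$ with $t<m$ keep their types.
\item A surviving pair $(j,m)$ keeps its type, except that $(m,m)$ loses
$\delta=1$ under code~$\cD$.
\item A pair $(j,m+1)$ with $j\le m$ has type $c$ if some surviving pair $(j',m)$
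precedes it. Otherwise it inherits the old type of $(j,m)$, except that $\delta$
becomes $0$ when $j=m$.
\item The pair $(m+1,m+1)$ has type $11$ if all codes are $\cS$, and type $01$
otherwise.
\end{itemize}
The records with $t<m$ do not change. A surviving pair $(j,m)$ is a record if it
was the root, and otherwise it is neither a record nor final. The new root is the
first pair with $t=m+1$. This is exactly the right step with the given codes, and
the lemma follows by induction on~$m$.
\end{proof}

Put $\overline\cS=\cI$, $\overline\cI=\cS$ and $\overline\cD=\cD$. From
$\underline{11}$, the right steps with codes $\cS$, $\cI$, $\cD$ lead respectively
to
\[
\underline{10}\;11,\qquad 11\;\underline{01},\qquad 10\;\underline c\;01,
\]
and discard nothing. So the right step with code $t$ has the same effect as the
left step with code~$\overline t$. We call this correspondence the \emph{initial
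rule}.

The key fact is that right steps commute with left steps. Write a label as
$U\underline\rho V$, and consider a right step followed by a left step. This pair
of steps is determined by the codes of the letters of $U$ and $V$ and by a triple
$(l,r,t)$. Here $l$ and $r$ are the codes of $\rho$ in the left and the right
step. If $r\ne\cS$, the first step moves the root, and $t$ is the code of the new
root in the second step. If $r=\cS$, we put $t=\cS$. A left step followed by a
right step is described in the same way, except that now $t=\cS$ whenever $l=\cS$.

The \emph{local rule} turns a right-left pair into a left-right pair. It keeps the
codes of $U$ and $V$, and changes the triple as follows:
\[
\begin{array}{lll}
\text{(a)}&(l,r,\cS)\mapsto(l,r,\cS)&\text{if $l=\cS$ or $r=\cS$,}\\
\text{(b)}&(l,r,t)\mapsto(l,r,\overline t)&\text{if $l\ne\cS$ and $r\ne\cS$,}\\
\text{(c)}&(\cS,r,t)\mapsto(t,\cS,r)&\text{if $r\ne\cS$ and $t\ne\cS$.}
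\end{array}
\]

\begin{lemma}\label{lem-local}
The local rule is a bijection, and its mirror image is its inverse. It preserves
the resulting label, the multiset of discarded letters, and the number of
codes~$\cD$.
\end{lemma}
\begin{proof}
On either side, the three cases partition the $21$ possible triples. Mirroring
exchanges the order of the two steps and the first two entries of the triple. The
first sentence and the claim about $\cD$ follow by inspection.

In case (a), we may assume by symmetry that $r=\cS$. In either order, the right
step alters only $V$, or the second bit of $\rho$ if $V$ is empty, and appends a
letter. The left step alters only the part to the left of $\rho$, the position of
the root, and possibly the first bit of~$\rho$. So the two steps do not interfere.

In cases (b) and (c), each step gives a code other than $\cS$ to $\rho$ or to the
new root. Hence, in both orders, $U$ turns into the same word $X=10\,c\dotsb c$,
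with one $c$ for each code $\cS$ or $\cD$ in~$U$. Likewise $V$ turns into the same
word $Y=c\dotsb c\,01$. The letters discarded from $U$ and $V$ also agree. For a
code $f$, let $c_f$ be the letter $c$ if $f=\cD$, and the empty word otherwise.

In case (b), both orders discard $\rho$, with the same bits since $l$ and $r$ are
unchanged. Consider the word $Xc_l\mid c_rY$, where the bar marks a position. The
right-left pair produces this word with the root just after the bar if $t=\cS$,
with the root just before the bar if $t=\cI$, and with a new root $c$ inserted at
the bar if $t=\cD$. For the left-right pair, `before' and `after' are exchanged,
and this is compensated by passing to~$\overline t$.

In case (c), both orders turn $\rho$ into $c$, and both produce
$X\,c_t\,\underline c\,c_r\,Y$.
\end{proof}

We now assemble these rules into a growth diagram, in the manner of Fomin's
description of evacuation~\cite{Fomin}. A \emph{diagram of order $k$} has a label
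at each point $(i,j)$ with $i,j\ge0$ and $i+j\le k$, a right step on each edge
$(i,j+1)\to(i,j)$, and a left step on each edge $(i+1,j)\to(i,j)$. We require that
\begin{itemize}
\item the points with $i+j=k$ carry the label $\underline{11}$,
\item the two steps entering a point with $i+j=k-1$ are related by the initial
rule, and
\item the two paths around each unit square are related by the local rule.
\end{itemize}
The side $i=0$ is a history of $k$ right steps. Every such history extends to a
unique diagram. Indeed, for $j=k-1,\dotsc,0$, we fill in the strip between $j+1$
and $j$ square by square, starting from $i=0$ and finishing with the initial rule.

Exchanging $i$ with $j$ and mirroring everything gives another diagram, by
Lemma~\ref{lem-local}. Hence the map that sends the side $i=0$ to the mirror image
of the side $j=0$ is an involution. By Lemma~\ref{lem-hist}, we may view it as an
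involution $\Theta$ on marked sequences.

Any two directed paths from the line $i+j=k$ to the origin are connected by
applications of the two rules. So they have the same content and the same number
of codes~$\cD$. It follows that $\Theta$ mirrors the label and the content, and
preserves the length and the number of marks.

To eliminate the marks, we use the involution principle of Garsia and
Milne~\cite{GM}. Let $\iota$ be the involution that marks or unmarks the smallest
defect, and fixes the sequences without defects. For a sequence $e$ without
defects, define
\[
\theta(e)=\Theta(\iota\Theta)^p(e),
\]
where $p\ge0$ is the smallest integer for which the right-hand side has no defect.
Such a $p$ exists: we have $(\iota\Theta)^{p+1}(e)=e$ for some $p$, and then
$\Theta(\iota\Theta)^p(e)=\iota(e)=e$.

The chain $e,\Theta e,\iota\Theta e,\dotsc,\theta(e)$, read backwards, is the chain
that starts at $\theta(e)$. So $\theta$ is an involution. Each of the $p$
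applications of $\iota$ changes the number of marks by one, and there are no marks
at either end. Hence $p$ is even, and $\Theta$ is applied an odd number of times.
Since $\iota$ preserves label and content, $\theta$ mirrors them. The three listed
properties now follow from Lemma~\ref{lem-enc}.

It remains to treat the case when $e$ has no index of type~$c$. Then the same is
true of $\Theta(e)$, so $\theta(e)=\Theta(e)$. A letter $c$, once created, stays in
the content, so no step in the diagram of $e$ creates one. The codes of each step,
read away from the root, therefore have the form $\cS\dotsb\cS\,\cI\dotsb\cI$.

On the binary trees of Subsection~\ref{ssec-cat}, such a right step inserts a new
node into the rightmost branch, below the nodes with code~$\cS$. The subtree that
was at this place becomes the left subtree of the new node. Let left steps act on
trees by the mirror image of this operation. The initial rule clearly preserves
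the resulting tree, and so does the local rule:
\begin{itemize}
\item In case (a), the two insertions commute.
\item In case (b), we have $l=r=\cI$. For the right-left triple $(\cI,\cI,\cS)$,
both orders produce a new root, whose left child is the other new node, whose
right subtree is the old tree. The triple $(\cI,\cI,\cI)$ is symmetric.
\item Case (c) creates a letter $c$, so it does not occur.
\end{itemize}
Both sides of the diagram therefore build the same tree, and $\Theta(e)$ is its
reflection. This proves Theorem~\ref{thm-inv}.

\subsubsection{Proof of Theorem~\ref{thm-conj}}

The theorem reduces to a statement about the fixed points of inversion and
transposition.

\begin{proposition}\label{pro-fix}
The joint distribution of $\LRmax$, $\LRmin$, $\RLmax$ and the number of fixed
points on the involutions in $\Av_n$ equals the joint distribution of $\fr$, $\dg$,
$\nne$ and the weight of the antidiagonal on the self-dual matrices in~$\M_n$.
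\end{proposition}

To deduce the theorem, split $\Av_n$ and $\M_n$ into classes according to the
quadruples in Fact~\ref{fac-cyz}. Corresponding classes have the same size. Both
inversion and transposition exchange the first two entries of the quadruple. If
these entries differ, we choose any bijection on one class and define $\phi$ on the
opposite class by $\phi(\pi^{-1})=\phi(\pi)^*$. If they are equal, we match
involutions with self-dual matrices by Proposition~\ref{pro-fix}. The remaining
objects form equally many orbits of size two on both sides, and we match these
orbits.

We now prove the proposition. An involution of size $n$ with $f$ fixed points has
\emph{value} $x^{(n-f)/2}s^fy^{\LRmax}u^{\LRmin}z^{\RLmax}$. A self-dual matrix of
weight $n$ whose antidiagonal has weight $f$ has value
$x^{(n-f)/2}s^fy^{\fr}u^{\dg}z^{\nne}$.

Call a fixed point \emph{strong} if it is an LR-maximum. If $i<n$ is a strong fixed
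point of $\pi\in\Av_n$, then so is $i+1$, since otherwise $(i,i)$ is bad.
Conversely, appending a fixed point creates no bad point. Appending $j\ge1$ fixed
points to a nonempty involution changes its value in the same way as adding $j$ to
the corner changes the value of a matrix with at least two rows: we set $z=1$ and
multiply by $(sy)^jz$. The identity permutations correspond to the $1$-by-$1$
matrices. It is thus enough to prove $N=\tN$, where
\begin{itemize}
\item $N$ is the total value of the nonempty involutions with no bad point and no
strong fixed point, and
\item $\tN$ is the total value of the self-dual Fishburn matrices with zero corner.
\end{itemize}

These are power series in $x$ and $s$ whose coefficients are polynomials in $y$,
$u$ and~$z$. Put
\[
w=xy,\qquad a=1-xy,\qquad y'=1+y-xy .
\]
For a series $F$, let $F'$ be the result of substituting $y'$ for~$y$. Let
$F_u=F|_{z=1}$, $F_z=F|_{u=1}$ and $F_0=F|_{u=z=1}$, and let $[y]F$ be the
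coefficient of~$y^1$. Define
\begin{gather*}
\alpha=\frac{y-w+u^2}{y'},\qquad \beta=\frac{y+az^2}{y'},\qquad
\varepsilon=\frac{(u^2-1)(z^2-1)y}{y'},\\
\nu=\frac{z^2(w+asz)}{a(1-s)},\qquad
\mu=\frac{u^2z^2}{a}+\frac{su^3z^2(w+az)}{a(1-s)} .
\end{gather*}
We will show that both $N$ and $\tN$ satisfy
\begin{equation}\label{eq-main}
F=w\bigl(\mu+\alpha\beta F'+\alpha\nu F'_u+\varepsilon\,[y]F\bigr).
\end{equation}
Because of the factor $w=xy$, this equation determines the coefficient of each
power of $x$ in $F$ from the coefficients of lower powers. So it implies $N=\tN$.

\begin{lemma}\label{lem-mat}
The series $\tN$ satisfies~\eqref{eq-main}.
\end{lemma}
\begin{proof}
We group matrices by their sets of nonzero cells. A symmetric pair of nonzero cells
contributes $w/a$ if it meets the last column, and $x/(1-x)$ otherwise. A nonzero
antidiagonal cell contributes $s/(1-s)$. The matrices with two or three rows have
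total value
\[
\frac wa\,u^2z^2\Bigl(1+\frac wa\Bigl(1+\frac{us}{1-s}\Bigr)+\frac{uzs}{1-s}\Bigr)
=\frac wa\,\mu .
\]

Now take a self-dual matrix $M^+$ with zero corner, with rows and columns indexed
by $0,\dotsc,k+1$, where $k\ge2$. Delete its last row and first column, merge its
last two columns, and merge its first two rows. We obtain a self-dual $k$-by-$k$
Fishburn matrix~$M$.

Conversely, to recover $M^+$ from $M$, we replace each nonzero cell $(i,k)$ with
$i\ge2$ by the cell $(i,k+1)$ (option $\cS$), by itself (option $\cI$), or by both
(option $\cD$), and treat the first row symmetrically. We add the pair $(0,0)$,
$(k+1,k+1)$, which contributes $w/a$. If the corner of $M$ is nonzero, we replace
it by the pair $(0,k)$, $(1,k+1)$, by the cell $(1,k)$, or by all three cells. The
result is a Fishburn matrix unless the corner of $M$ is zero and all options
are~$\cS$.

The options $\cS$, $\cI$, $\cD$ contribute $y-w$, $a$, $w$ respectively, each
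multiplied by $x/(a(1-x))$. Their sum is $xy'/(a(1-x))=(w/a)'$. So summing over the
options amounts to the substitution $y\mapsto y'$, as long as we disregard the
changes of $\dg$ and $\nne$. The statistic $\dg$ grows by two if the cell $(k,k)$
has option $\cI$ or $\cD$, and is unchanged otherwise. This gives the
factor~$\alpha$.

Suppose that the corner of $M$ is nonzero. Then $\nne(M^+)=2$ if the pair $(0,k)$,
$(1,k+1)$ is used, and $\nne(M^+)=3$ otherwise. The three ways to replace the
corner thus contribute $\nu$ in total, and these matrices give
$(w/a)\,\alpha\nu\tN'_u$.

Suppose that the corner of $M$ is zero. Then $\nne$ grows by two if the topmost
nonzero cell of the last column has option $\cI$, and is unchanged otherwise. This
gives the factor~$\beta$. If the topmost cell is $(k,k)$, the product $\alpha\beta$
must be replaced by
\[
\frac{y-w+u^2z^2a+u^2w}{y'}=\alpha\beta+\frac{a(1-x)\,\varepsilon}{y'} .
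\]
The matrices $M$ of this last kind contribute $(y/a)\,[y]\tN$ to $\tN$, which
becomes $y'\,[y]\tN/(a(1-x))$ after the substitution. The correction is therefore
$\varepsilon\,[y]\tN$. Finally, the invalid choices contribute $(w/a)\tN$.
Altogether,
\[
\tN=\frac wa\bigl(\mu+\alpha\beta\tN'+\alpha\nu\tN'_u+\varepsilon\,[y]\tN-\tN\bigr),
\]
which is~\eqref{eq-main} because $a+w=1$.
\end{proof}

For involutions, we first apply a sieve. A \emph{board} consists of an involution
$\sigma$, whose points we call \emph{pivots}, and a symmetric set of \emph{marks}
chosen from the Rothe diagram
\[
D(\sigma)=\{(i,v):\ \sigma(i)>v,\ \sigma(v)>i\}.
\]
The pivots and marks are the \emph{points} of the board. A point $(i,v)$ is an
LR-maximum if no point $(i',v')$ has $i'<i$ and $v'>v$. It is an LR-minimum if no
other point has $i'\le i$ and $v'\le v$, and an RL-maximum if no other point has
$i'\ge i$ and $v'\ge v$.

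The value of a board is $y^{\LRmax}u^{\LRmin}z^{\RLmax}$, multiplied by $x$ for
each symmetric pair of pivots, by $s$ for each diagonal pivot, by $-x$ for each
symmetric pair of marks, and by $-s$ for each diagonal mark.

\begin{lemma}\label{lem-sieve}
The series $N$ is the total value of the nonempty boards with no LR-maximum on the
diagonal.
\end{lemma}
\begin{proof}
By inclusion-exclusion, $N$ counts the nonempty involutions $\pi$ without strong
fixed points, together with a symmetric set of marked bad points, with a sign $-1$
for each marked orbit. For each marked point $(i,v)$, merge the columns $i$ and
$i+1$, and the rows $v$ and $v+1$.

The points of $\pi$ form an increasing sequence within each merged column and each
merged row. If two of them fell into the same cell, that cell would therefore
contain a marked point $(i,v)$ with $\pi(i+1)=v+1$, which is not bad. So the points
fall into distinct cells. The unmarked points are the highest in their columns and
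the rightmost in their rows, and we obtain a board.

Conversely, given a board, order its points by column and then by row to get their
positions, and by row and then by column to get their values. This yields an
involution in which every marked point is bad. The two constructions are mutually
inverse, and they preserve diagonal points and the three kinds of extreme points.
\end{proof}

The \emph{front cell} of row $v$ is $(i,v)$, where $i$ is the smallest index with
$\sigma(i)\ge v$. It is a pivot or belongs to $D(\sigma)$. The LR-maxima of a board
are exactly its points in front cells. The front cell lies above or on the
diagonal, and it lies on the diagonal exactly when $v$ begins an indecomposable
direct summand of~$\sigma$.

A board splits into \emph{components} according to these summands. A \emph{block}
is a board with one component and no LR-maximum on the diagonal. Every component is
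a single diagonal pivot, a block, or a block with a mark added in its bottom-left
cell.

By symmetry, it suffices to describe the \emph{upper} points of a board, that is,
those with $i\le v$. Whether an upper point is an LR-minimum or an RL-maximum can
be decided by comparing it with upper points only.

Given a board $\tau$ on $\{1,\dotsc,k\}$, where $k\ge0$, we \emph{extend} it to
$\{0,\dotsc,k+1\}$ as follows. Give an option $\cS$, $\cI$ or $\cD$ to each
LR-maximum off the diagonal. Let $(i_1,v_0),\dotsc,(i_m,v_{m-1})$ be the pivots
with option $\cS$, from left to right, and put $i_0=v_{-1}=0$ and $v_m=k+1$. For
$v_{j-1}<v\le v_j$, call $(i_j,v)$ the \emph{new cell} of row~$v$. Then:
\begin{itemize}
\item a point with option $\cS$ moves to the new cell of its row;
\item a point with option $\cI$ stays, and the new cell of its row remains empty;
\item a point with option $\cD$ stays, and the new cell of its row is marked;
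\item in the first row of each component, we may mark the new cell or not;
\item we add the pivot $(i_m,k+1)$ and keep all other upper points.
\end{itemize}

\begin{lemma}\label{lem-ext}
Every extension is a block whose front cells in rows $1,\dotsc,k+1$ are the new
cells. Every block arises exactly once in this way.
\end{lemma}
\begin{proof}
We write $\tau$ also for the underlying involution. The involution $\sigma$ of the
extension arises by replacing the $2$-cycles $\{i_j,v_{j-1}\}$, $1\le j\le m$, with
the $2$-cycles $\{i_j,v_j\}$, $0\le j\le m$. Since the points $(i_j,v_{j-1})$ are
LR-maxima of $\tau$, the LR-maxima of $\sigma$ are exactly the points $(i_j,v_j)$.
Hence the new cells are front cells. As $i_j<v_{j-1}$ for $j\ge1$, the involution
$\sigma$ is indecomposable.

Conversely, let $\sigma$ be an indecomposable involution of $\{0,\dotsc,k+1\}$ with
LR-maxima $(i_j,v_j)$, $0\le j\le m$. Then $i_j<v_{j-1}$ for $j\ge1$, and the
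reverse replacement gives an involution $\tau$ in which the points $(i_j,v_{j-1})$
are LR-maxima above the diagonal. So the choices of pivots are in bijection with
the indecomposable involutions.

It remains to compare the upper parts of the Rothe diagrams. Row $v_j$ has no cell
of either diagram. Let $v_{j-1}<v<v_j$. The set $\{i\le v:\sigma(i)\ge v\}$ is the
set $\{i\le v:\tau(i)\ge v\}$ with $i_j$ added. Moreover, either
$\sigma(v)=\tau(v)$, or both values exceed~$v$. Thus the upper cells of $D(\sigma)$
in row $v$ are those of $D(\tau)$ together with the new cell.

The rules above produce each marking of these cells exactly once. In particular, if
the front cell of $\tau$ in row $v$ is an off-diagonal cell of $D(\tau)$, then the
three nonempty markings of this cell and the new cell correspond to the three
options.
\end{proof}

\begin{lemma}\label{lem-perm}
The series $N$ satisfies~\eqref{eq-main}.
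\end{lemma}
\begin{proof}
Let $C$ be the total value of all blocks, and let $T=1/(1-C_0)$. The LR-minima of a
board lie in its first component, and its RL-maxima lie in the last one. So
Lemma~\ref{lem-sieve} gives
\begin{equation}\label{eq-NC}
N=C+C_uTC_z,\qquad N_u=C_uT,\qquad [y]N=[y]C .
\end{equation}

We compute $C$ by Lemma~\ref{lem-ext}. The options $\cS$, $\cI$, $\cD$ replace the
factor $y$ of an LR-maximum by $y$, $1$, $-w$ respectively, and these sum to~$y'$.
A diagonal LR-maximum loses its factor~$y$. The optional mark in the first row of a
component contributes $-w$, and the added pivot contributes~$w$.

Suppose that $\tau$ is nonempty. Let $p=(1,v)$ be the lowest point of its first
column. The new cells of rows $1,\dotsc,v$ lie in column~$0$. There are three cases
for the LR-minima of the extension.
\begin{itemize}
\item If $(0,1)$ is marked, it is the only upper LR-minimum, so $\LRmin=2$.
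\item If $(0,1)$ is not marked and $v=1$, the upper LR-minima are $p$ and the
lowest point of column $0$, so $\LRmin=3$.
\item If $(0,1)$ is not marked and $v>1$, the upper points below row $v$ are
unchanged. Under options $\cS$ and $\cD$, the point $(0,v)$ replaces $p$ as an
LR-minimum. Under option $\cI$, the point $p$ remains an LR-minimum and the lowest
point of column $0$ is an additional one, so $\LRmin$ grows by two. This gives the
factor~$\alpha$.
\end{itemize}
Next, let $\hat p=(i,k)$ be the pivot in the top row of~$\tau$. All RL-maxima are
pivots, and there are two cases.
\begin{itemize}
\item If $i=k$, the upper RL-maxima of the extension are $\hat p$ and the added
pivot, so $\RLmax=3$.
\item If $i<k$, the upper pivots to the right of column $i$ are unchanged. Under
option $\cS$, the added pivot $(i,k+1)$ replaces $\hat p$ as an RL-maximum. Under
options $\cI$ and $\cD$, both are RL-maxima, so $\RLmax$ grows by two. This gives
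the factor~$\beta$.
\end{itemize}
The factors $\alpha$ and $\beta$ concern the same point exactly when $\tau$ is a
block with a single LR-maximum. In that case $\alpha\beta$ must be replaced by
\[
\frac{y+u^2z^2-wz^2}{y'}=\alpha\beta+\frac{\varepsilon}{y'} ,
\]
which gives the correction $\varepsilon\,[y]C$.

We now sum over $\tau$, leaving out the factor $w$ of the added pivot. Put
$\kappa=u^2(su-sw+w)$. The empty board contributes $u^2z^2$. The boards with one
component contribute
\[
H=su^2(u-w)z^3+\alpha\beta C'+\varepsilon\,[y]C-\kappa\beta C'_z .
\]
Here the first term comes from the single pivot, and the last term collects the
cases in which $(0,1)$ or $(1,1)$ is a mark. If there are at least two components,
then the first one, the last one, and the sequence of those in between contribute
respectively
\begin{align*}
A&=su^2(u-w)+\alpha C'_u-\kappa C'_0,\\
B&=asz^3+a(1-s)\beta C'_z,\\
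Q&=\bigl(1-as-a(1-s)C'_0\bigr)^{-1}.
\end{align*}
Hence $C=w(u^2z^2+H+AQB)$. By specialization,
\[
C_u=w(u^2+AQ),\qquad C_z=w(z^2+QB),\qquad C_0=wQ .
\]
The last identity gives
\begin{equation}\label{eq-T}
T-1=wQT,\qquad QT=\frac1{Q^{-1}-w}=\frac{T'}{a(1-s)} .
\end{equation}
Substituting into~\eqref{eq-NC}, we get
\begin{align*}
N/w&=u^2z^2+H+AQB+wT(u^2+AQ)(z^2+QB)\\
&=u^2z^2(1+w)+H+QT(A+wu^2)(B+wz^2).
\end{align*}
Now $A+wu^2=\alpha C'_u+\kappa(1-C'_0)$ and $B+wz^2=a(1-s)(\beta C'_z+\nu)$. By
\eqref{eq-NC} and~\eqref{eq-T}, the last summand above therefore equals
$(\alpha N'_u+\kappa)(\beta C'_z+\nu)$. The terms $\kappa\beta C'_z$ cancel, and
$C'+N'_uC'_z=N'$. This leaves
\[
N/w=\alpha\beta N'+\alpha\nu N'_u+\varepsilon\,[y]N
+u^2z^2(1+w)+su^2z^3(u-w)+\kappa\nu .
\]
Finally,
\[
\kappa\nu=u^2z^2\Bigl(\frac{s^2uz}{1-s}+\frac{suw}{a(1-s)}+swz+\frac{w^2}{a}\Bigr)
\]
and $1+w+w^2/a=1/a$, so the last three terms add up to~$\mu$.
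\end{proof}

Lemmas~\ref{lem-mat} and~\ref{lem-perm} give $N=\tN$. This proves
Proposition~\ref{pro-fix}, and with it Theorem~\ref{thm-conj}.

\section{Further Remarks and Open Problems}

\paragraph{Sequences with defects.}
The involution $\Theta$ preserves the number of marks. Hence, among the sequences
$e\in\E_n$ with a given label and content, the sum of $(1+t)^{d(e)}$, where $d(e)$
is the number of defects, is unchanged when the label and content are mirrored. So
the equidistribution in Theorem~\ref{thm-inv} holds on the sequences with exactly
$d$ defects, for every~$d$. Fishburn matrices are the case $d=0$.

\paragraph{Bala's identity.}
Put $s=0$, $u=z=1$ and $q=1-x$. Iterating~\eqref{eq-T} and then setting $y=1$
expresses $T$ as $\sum_{n\ge0}\prod_{i=1}^n(q^{-i}-1)$. On the other hand, summing
directly over boards, by repeatedly removing the $2$-cycle that contains $1$, gives
$\sum_{n\ge0}\prod_{i=1}^n(1-q^{2i-1})$. The equality of these series was
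conjectured by Bala and proved by Andrews and Jelínek~\cite{AJ} and by Bringmann,
Li and Rhoades~\cite{BLR}. This may explain why the last assertion of
\cite[Conjecture 4.1]{Jel} is harder than the other four.

\paragraph{Other statistics.}
Theorem~\ref{thm-inv} extends the number of peaks of a Dyck path by the statistic
$\dg$. We have no result for the other extension, $\min(S_1)$, suggested
in~\cite{Jel}. Theorem~\ref{thm-inv} also does not include the exchange of ascents
and repeated entries obtained in~\cite{JS}, and we do not know whether the two
refinements can be combined.

\paragraph{More direct bijections.}
The involution $\theta$ is explicit, but outside the \N-free case it relies on the
involution principle, and we have no polynomial bound on the number of iterations.
The bijection $\phi$ is obtained by comparing numbers of orbits.

\begin{problem}
Find an involution with the properties in Theorem~\ref{thm-inv} that avoids the
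involution principle, and a natural bijection with the properties in
Theorem~\ref{thm-conj}.
\end{problem}

\end{document}
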